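\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\eps{\varepsilon}
\def\ord{\operatorname{ord}}
\def\Sym{\operatorname{Sym}}

\begin{document}

\title[Ample divisors and a Mukai-type theorem for Calabi--Yau manifolds]{On recovering a variety from an ample divisor and \\ a Mukai-type theorem for Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical criterion, depending only on the dimension, for a projective manifold with nef canonical bundle to be determined by one smooth ample divisor together with its normal bundle. The main application extends to all dimensions the fact that a K3 surface of large genus is determined by a hyperplane section. We prove that there is a computable integer $d_n$ such that a Calabi--Yau $n$-fold is determined by any smooth ample divisor of degree greater than $d_n$, unless it has a fibration whose fibres have degree at most $d_n$. The divisor need not be general, very ample or divisible, and the Picard number is arbitrary.
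\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Since Lefschetz, a guiding principle of projective geometry has been that an ample divisor retains much of the geometry of the variety on which it lies. In its strongest form the principle would say that the divisor, as an abstract variety, remembers the ambient one. The question is cleanest when the ambient variety has trivial canonical bundle, since the normal bundle of the divisor is then its canonical bundle and no further datum is needed. In low degree the answer is negative: a plane quartic lies on a large family of quartic surfaces, and a quintic surface on a large family of quintic threefolds.

For K3 surfaces the answer becomes positive as the degree grows. Following the work of Mori and Mukai \cite{mm}, it was proved in \cite[Thm.~5]{clm} that a general hyperplane section of a general prime K3 surface of genus $g=11$ or $g \geq 13$ lies on no other such surface. Mukai's program, which recovers the surface from vector bundles on the curve, was developed in \cite{mu, abs, fe}. Ciliberto, Dedieu and Sernesi \cite[Cor.~2.10]{cds} removed all generality assumptions: if a curve of genus $g>37$ and Clifford index at least $3$ lies on a K3 surface, then its Wahl map has corank one, and so the surface is unique. There is also a recent counterpart one dimension lower, for general canonical curves \cite{ro}.

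Much less is known in dimension $n \geq 3$. Wahl \cite[Cor.~3.12 and Rmk.~3.13]{wa} described all extensions of the canonical model of a smooth member of $|mA|$, where $A$ is ample on a fixed regular variety and $m \gg 0$. There the threshold for $m$ depends on the variety and on $A$. Extension theorems for morphisms, as in \cite{li}, require positivity of the cotangent bundle. As far as we know, it has been open for every $n \geq 3$ whether a statement like that of \cite{cds}, uniform over all Calabi--Yau $n$-folds and all polarizations, holds. The proofs for surfaces do not carry over, since they rest on the moduli of K3 surfaces, on moduli of sheaves on them, or on the integrability of ribbons over canonical curves.

We answer this question by comparing two ambient varieties directly, inside their product. All varieties are complex, and $\eps(H;x)$ denotes the Seshadri constant of an ample divisor $H$ at a point $x$. Our general criterion, proved in Section \ref{criterion}, is the following.

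\begin{thm}
\label{anyvariety}
Let $X$ be a smooth projective variety of dimension $n \geq 2$ with $K_X$ nef, and let $Y \subset X$ be a smooth ample divisor such that
\begin{itemize}
\item[(i)] $Y-3K_X$ is nef;
\item[(ii)] $\eps(Y;x) > (n+3)^{11n}$ for some point $x \in X$.
\end{itemize}
Let $X'$ be a smooth projective variety with $K_{X'}$ nef that contains $Y$ as an ample divisor, with $N_{Y/X'}$ numerically equivalent to $N_{Y/X}$. Then the identity of $Y$ extends to an isomorphism $X \to X'$.
\end{thm}

Condition (ii) concerns a single point, which need not lie on $Y$. Thus $X$ and $Y$ may contain any number of lines or other special subvarieties. A first consequence is a bound for multiples of an ample divisor that does not depend on the variety.

\begin{cor}
\label{multiples}
Let $X$ be a smooth projective variety of dimension $n \geq 2$ with $K_X$ nef, let $A$ be an ample divisor and let $m > n(n+3)^{11n}$. Then the conclusion of Theorem \ref{anyvariety} holds for every smooth $Y \in |3K_X+mA|$.
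\end{cor}

Our main concern is to replace (ii) by a condition on the degree.

\begin{defn}
A {\bf Calabi--Yau $n$-fold} is a smooth projective variety of dimension $n$ with numerically trivial canonical class. A {\bf fibration} of a smooth projective variety $X$ is a proper surjective morphism $X^0 \to T^0$ with connected fibres, defined on a dense open subset $X^0 \subseteq X$, with $0 < \dim T^0 < \dim X$. Given an ample divisor $Y$ on $X$, the {\bf degree} of the fibration is $Y^{\dim F} \cdot F$, where $F$ is a general fibre.
\end{defn}

On a K3 surface the fibrations are the elliptic pencils, and one of low degree forces the curves in $|Y|$ to have low Clifford index. The analogue of the theorem of Ciliberto, Dedieu and Sernesi is therefore the following.

\begin{thm}
\label{main}
For every $n \geq 2$ there is a computable integer $d_n$ with the following property. Let $X$ be a Calabi--Yau $n$-fold and let $Y \subset X$ be a smooth ample divisor with $Y^n > d_n$. Suppose that $X$ has no fibration of degree at most $d_n$. If $Y'$ is a smooth ample divisor on a Calabi--Yau $n$-fold $X'$, then every isomorphism $Y \to Y'$ extends to an isomorphism $X \to X'$.
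\end{thm}

\begin{cor}
\label{prime}
Let $X$ be a Calabi--Yau $n$-fold of Picard number one, $n \geq 2$, and let $Y \subset X$ be a smooth divisor with $Y^n > d_n$. Then $X$ is the only Calabi--Yau $n$-fold containing $Y$ as an ample divisor, and every automorphism of $Y$ extends to $X$.
\end{cor}

No boundedness of Calabi--Yau manifolds is assumed or used. The hypothesis on fibrations cannot be dropped, at least for $n=2$ (Remark \ref{ex:fibration}), and some hypothesis like (i) is needed in Theorem \ref{anyvariety} (Remark \ref{ex:pencil}). Our constants are very large and we have not tried to optimize them. In particular, for K3 surfaces the bounds in \cite{clm, cds} are far better, and we do not determine the sharp value of $d_n$ for any $n$.

The idea of the proof is as follows. Embed $Y$ diagonally in $X \times X'$ and put $d=Y^n$. In Section \ref{diagonal} we consider a line bundle on the product that has roughly $d^2$ sections, and we show that vanishing to a fixed high order along $Y$ imposes only $O(d)$ conditions on them. This yields a very singular divisor, whose minimal log canonical centre through $Y$ turns out, in Section \ref{criterion}, to be the graph of the required isomorphism. Section \ref{seshadri} relates Seshadri constants to fibrations, and Section \ref{final} contains the proof of Theorem \ref{main} and the examples. The standard results we need are collected in Section \ref{basic}.

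Several steps adapt known ideas. Singular divisors and their log canonical centres are used as in the work on Fujita's conjecture \cite{as, ka1}. The use of the Hodge index theorem to bound the degree of a cover over which a curve lifts goes back to Nori \cite{no}. The argument with chains of curves in Section \ref{seshadri} is modelled on those of Nadel \cite{na} and Campana \cite{ca2} for Fano manifolds.

\section{Basic results on positivity and adjunction}
\label{basic}

\begin{notation}
We use additive notation for line bundles and divisors alike, and $\equiv$ for numerical equivalence. We write $D_1 \preceq D_2$ if $D_2-D_1$ is nef.
\end{notation}

\begin{lemma}
\label{tangent}
Let $V$ be a smooth projective variety of dimension $m \geq 1$ with $K_V$ nef, and let $H$ be an ample line bundle with $K_V \preceq 2H$. Then there are line bundles $A, P \preceq (m+2)^4H$ such that $A$ is very ample and $T_V \otimes P$ is globally generated.
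\end{lemma}

\begin{proof}
The ample bundle $B = K_V + \big(\binom{m+1}{2}+1\big)H$ is base-point free by \cite{as}, so $A = K_V+(m+2)B$ is very ample by \cite[Ex.~1.8.23]{la}. Since $\Omega^{m-1}(m)$ is globally generated on any projective space, so is $\Omega_V^{m-1}(mA) \cong T_V(K_V+mA)$. Set $P = K_V+mA$. From $B \preceq \frac12 (m+2)^2H$ we get $A \preceq (m+2)^3H$ and $P \preceq (m+2)^4H$.
\end{proof}

\begin{lemma}
\label{sections}
Let $H$ be an ample line bundle on a smooth projective variety $V$ of dimension $m \geq 1$.
\begin{itemize}
\item[(a)] If $t \geq 1$ is an integer and $B \preceq tH$ is a line bundle, then $h^0(B) \leq (m+1)t^mH^m$.
\item[(b)] There is $j \in \{1, \ldots, m+1\}$ such that $h^0(K_V+jH) \geq 2^{1-m}H^m$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we may assume that $h^0(B) \geq 2$. Let $\mu$ be a resolution of the base locus of $|B|$, let $B_0$ be the free part of $\mu^*B$ and let $R = \mu^*(tH)$. Let $e$ be the dimension of the image of the morphism defined by $B_0$. This image is nondegenerate, so it has degree at least $h^0(B)-e$. Since $R$ has positive degree on a general fibre, $h^0(B)-e \leq B_0^e \cdot R^{m-e}$. Now $B_0$ and $R$ are nef, and $R-B_0$ is the sum of a nef and an effective divisor. Hence $B_0^e \cdot R^{m-e} \leq R^m = t^mH^m$, which gives (a).

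By Kodaira vanishing, $Q(j) = h^0(K_V+jH)$ is given for $j \geq 1$ by a polynomial with leading term $H^mj^m/m!$. Taking the $m$-th difference,
\[ H^m = \sum_{i=0}^m (-1)^{m-i}\binom{m}{i}Q(i+1) \leq 2^{m-1}\max_{1 \leq j \leq m+1} Q(j). \qedhere \]
\end{proof}

We will use Kawamata's subadjunction theorem \cite{ka2} for a pair that is assumed to be log canonical only along a given subvariety.

\begin{thm}
\label{subadjunction}
Let $W$ be a smooth projective variety, $Y \subset W$ an irreducible subvariety, $D$ an effective $\QQ$-divisor and $A$ an ample $\QQ$-divisor. Suppose that $(W,D)$ is log canonical but not klt at the generic point of $Y$. Then:
\begin{itemize}
\item[(a)] there is a smallest log canonical centre $Z$ of $(W,D)$ containing $Y$, and it is normal at the generic point of $Y$;
\item[(b)] on the normalization $\nu: \overline Z \to Z$ there is an effective $\RR$-divisor $\Theta$ such that
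\[ K_{\overline Z}+\Theta \sim_{\RR} \nu^*(K_W+D+A); \]
\item[(c)] if $Y$ has codimension one in $Z$, then $\Theta$ can be chosen with coefficient less than $1$ along the prime divisor lying over $Y$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is \cite[Prop.~1.5 and Thm.~1.6]{ka1}, applied at a general point of $Y$. By \cite[Thm.~1.1]{fh} we have $\nu^*(K_W+D) \sim_{\RR} K_{\overline Z}+B+\mu_*J$, where $B$ is effective and $J$ is nef on a resolution $\mu$ of $\overline Z$. Moreover this generalized pair is klt away from the non-lc locus of $(W,D)$ and from the log canonical centres that do not contain $Z$. None of these sets contains $Y$, so in case (c) the coefficient of $B$ along the divisor over $Y$ is less than $1$. Finally $J+\mu^*\nu^*A$ is nef and big. It is therefore $\RR$-linearly equivalent to an effective divisor $J'$ with arbitrarily small coefficient along any prescribed prime divisor. Take $\Theta = B+\mu_*J'$.
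\end{proof}

\begin{lemma}
\label{miyaoka}
Let $f: V \to Y$ be a surjective morphism of smooth projective varieties, where $V$ has dimension $m \geq 2$ and is not uniruled. Then $(K_V-f^*K_Y)\cdot A_1 \cdots A_{m-1} \geq 0$ for all nef divisors $A_1, \ldots, A_{m-1}$ on $V$.
\end{lemma}

\begin{proof}
By continuity we may take the $A_i$ ample. The class $K_V-f^*K_Y$ is the first Chern class of the cokernel of the injection $f^*\Omega_Y \to \Omega_V$. The torsion of this cokernel contributes an effective divisor. Its torsion-free part has nonnegative degree by Miyaoka's theorem \cite[Cor.~8.6]{mi}, which asserts this for every torsion-free quotient of the cotangent bundle of a manifold that is not uniruled.
\end{proof}

\section{Estimates along the diagonal}
\label{diagonal}

In this section and the next, $X$, $X'$ and $Y$ are as in Theorem \ref{anyvariety}.

\begin{notation}
\label{setup}
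Let $H = \O_X(Y)$, $H' = \O_{X'}(Y)$, $N = H|_Y$ and $N' = H'|_Y$. Note that $Y$ is irreducible, being smooth and ample, and that
\[ d := H^n = N^{n-1} = (H')^n. \]
By adjunction $K_X|_Y$ and $K_{X'}|_Y$ have the same numerical class $\kappa$, and
\begin{equation}
\label{kappa}
K_Y \equiv \kappa+N, \qquad 0 \preceq \kappa \preceq \tfrac13 N.
\end{equation}
Let $W = X \times X'$, with projections $p: W \to X$ and $q: W \to X'$. We embed $Y$ diagonally in $W$, where it has codimension $n+1$, and denote its ideal sheaf by $\I$. Finally we fix the integers
\[ k = 6(n+3)^2, \qquad a = (n+1)^4, \qquad s = 2^{n-2}\,n\binom{k+n}{n+1}(ka)^{n-1}. \]
\end{notation}

We first choose a line bundle on each factor. On $X$ we take $M = K_X+H$. Since $\binom{k+n}{n+1} \leq k^{n+1}$ and $72 \leq (n+3)^3$, we have
\[ s \leq 72^n(n+3)^{8n-3} \leq (n+3)^{11n-3}. \]
Hence hypothesis (ii) gives $\eps(H;x) > n+s$. By \cite[Thm.~5.1.17]{la}, the sections of $M$ then separate $s$-jets at $x$, and so at every point of a dense open subset of $X$.

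By Lemma \ref{sections}(b) there is $j \in \{1, \ldots, n\}$ with $h^0(K_Y+jN') \geq 2^{2-n}d$. On $X'$ we take $M' = K_{X'}+(j+1)H'$. As $H^1(K_{X'}+jH') = 0$,
\begin{equation}
\label{lower}
\mbox{the restriction map } H^0(X',M') \to H^0(Y,M'|_Y) \mbox{ has rank at least } 2^{2-n}d.
\end{equation}

The line bundle $L = p^*M+q^*M'$ on $W$ is ample. Since $L|_Y \equiv 2\kappa+(j+2)N$, we have
\begin{equation}
\label{LonY}
L|_Y \preceq (n+3)N.
\end{equation}
The linear system we are interested in is
\[ \Lambda = H^0(W, L \otimes \I^k) \subseteq H^0(W,L). \]

\begin{lemma}
\label{conditions}
The codimension of $\Lambda$ in $H^0(W,L)$ is at most $2^{2-n}sd$.
\end{lemma}

\begin{proof}
The codimension is at most $\sum_{i<k} h^0(Y, \Sym^i(\I/\I^2) \otimes L|_Y)$. The inclusions $Y \subset Y \times Y \subset W$ give an exact sequence
\[ 0 \longrightarrow \O_Y(-N) \oplus \O_Y(-N') \longrightarrow \I/\I^2 \longrightarrow \Omega_Y \longrightarrow 0. \]
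Hence $\Sym^i(\I/\I^2)$ is filtered by the bundles $\Sym^u\Omega_Y(-vN-wN')$ with $u+v+w=i$.

By \eqref{kappa} and Lemma \ref{tangent}, there is a line bundle $P \preceq aN$ on $Y$ such that $T_Y \otimes P$ is globally generated. Choosing $n-1$ sections that are independent at the generic point and dualizing, we get an injection $\Omega_Y \to P^{\oplus (n-1)}$. So $\Sym^u\Omega_Y(L-vN-wN')$ embeds in a bundle of the same rank which is a direct sum of copies of $L|_Y+uP-vN-wN'$. Since $u \leq k-1$ and $n+3 \leq a$, it follows from \eqref{LonY} that this line bundle is $\preceq kaN$. By Lemma \ref{sections}(a) it has at most $n(ka)^{n-1}d$ sections.

The ranks of the bundles $\Sym^i(\I/\I^2)$ with $i<k$ add up to $\binom{k+n}{n+1}$. The codimension is thus at most $\binom{k+n}{n+1}n(ka)^{n-1}d = 2^{2-n}sd$.
\end{proof}

The point of the lemma is that the bound is linear in $d$. This is incompatible with a large base locus.

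\begin{prop}
\label{baselocus}
Let $Z \subseteq W$ be an irreducible subvariety containing $Y$, on which all sections in $\Lambda$ vanish. If $p(Z) = X$, then $Z \to q(Z)$ is generically finite. In particular $\Lambda \neq 0$.
\end{prop}

\begin{proof}
Suppose that the fibres of $Z \to q(Z)$ have positive dimension. Let $\sigma_1, \ldots, \sigma_r \in H^0(X,M)$ be a maximal set of sections whose pull-backs to $Z$ are linearly independent over the function field $\CC(q(Z))$.

Let $(x,x')$ be a general point of $Z$, and view the fibre of $Z$ over $x'$ as a closed subset $F \subseteq X$. By maximality, the restrictions of the $\sigma_i$ span the image of $H^0(X,M) \to H^0(F,M|_F)$. Since $p(Z) = X$, the point $x$ is general in $X$, so $H^0(X,M)$ surjects onto $\O_{F,x}/\mathfrak m_x^{s+1}$. This ring has length at least $s+1$, because $F$ has positive dimension at $x$. Therefore $r \geq s+1$.

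As $q(Z) \supseteq Y$, by \eqref{lower} there are sections $\tau_1, \ldots, \tau_l \in H^0(X',M')$, with $l \geq 2^{2-n}d$, that are linearly independent on $q(Z)$. The $rl$ products $p^*\sigma_i \cdot q^*\tau_h$ are then linearly independent on $Z$. Hence $H^0(W,L) \to H^0(Z,L|_Z)$ has rank at least $2^{2-n}(s+1)d$. Its kernel contains $\Lambda$, and this contradicts Lemma \ref{conditions}.

For the last assertion, note that if $\Lambda = 0$ we could take $Z = W$.
\end{proof}

\section{Proof of Theorem \ref{anyvariety}}
\label{criterion}

Let $D$ be the divisor of a general section in $\Lambda$, and let $c$ be its log canonical threshold at the generic point of $Y$. Since $D$ has multiplicity at least $k$ along $Y$, we have $0 < c \leq (n+1)/k < 1$. By Bertini's theorem, $(W,cD)$ is klt outside the base locus of $\Lambda$.

Put $\eta = (n+2)/k$, and apply Theorem \ref{subadjunction} to $cD$ and $A = (\eta-c)L$. We obtain an irreducible subvariety $Z \supseteq Y$ of the base locus of $\Lambda$, normal at the generic point of $Y$, and an effective divisor $\Theta$ on its normalization $\overline Z$, such that
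\begin{equation}
\label{KZ}
K_{\overline Z}+\Theta \sim_{\RR} p^*K_X+q^*K_{X'}+\eta L.
\end{equation}
We fix a resolution $\widetilde Z \to \overline Z$, and we keep the symbols $p$, $q$ and $L$ on $\overline Z$ and on $\widetilde Z$. Note that
\begin{equation}
\label{eta}
\eta(n+3) < \tfrac16.
\end{equation}
We will show that $Z$ is the graph of an isomorphism.

\begin{claim}
\label{bigger}
$Z \neq Y$.
\end{claim}

\begin{proof}
If $Z = Y$, then \eqref{KZ} reads $N+\Theta \equiv \kappa+\eta L|_Y$. Intersecting with $N^{n-2}$ and using \eqref{kappa}, \eqref{LonY} and \eqref{eta}, we get $d \leq \frac13 d+\frac16 d$, which is absurd.
\end{proof}

The image $p(Z)$ is irreducible and contains the divisor $Y$, so it is $Y$ or $X$. Likewise $q(Z)$ is $Y$ or $X'$. These three varieties have nef canonical bundle, so none of them is uniruled. As no curve in $Z$ is contracted by both projections, $Z$ is not uniruled either. Lemma \ref{miyaoka} therefore gives:
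\begin{equation}
\label{positive}
\mbox{if } p(Z) = Y, \mbox{ then } p^*K_Y \cdot \gamma \leq K_{\widetilde Z}\cdot\gamma
\end{equation}
for every product $\gamma$ of $\dim Z-1$ nef divisors on $\widetilde Z$.

\begin{claim}
\label{finite}
$Z$ has dimension $n$ and $q(Z) = X'$.
\end{claim}

\begin{proof}
By Claim \ref{bigger} we have $z := \dim Z \geq n$, so it is enough to show that $Z \to q(Z)$ is generically finite. If $p(Z) = X$, this is Proposition \ref{baselocus}.

Suppose then that $p(Z) = Y$ and that $b := \dim q(Z) < z$. Set
\[ \gamma = (q^*H')^b \cdot (p^*H)^{z-1-b}. \]
Every divisor pulled back from $X'$ has degree zero on $\gamma$. On the other hand $p^*H \cdot \gamma > 0$, because $p^*H$ is ample on the fibres of $Z \to q(Z)$. Since $\gamma$ is a product of nef classes coming from $\overline Z$, the projection formula gives $K_{\widetilde Z}\cdot\gamma \leq (K_{\overline Z}+\Theta)\cdot\gamma$. By \eqref{positive} and \eqref{KZ},
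\[ p^*(K_X+H)\cdot\gamma = p^*K_Y\cdot\gamma \leq p^*(K_X+\eta M)\cdot\gamma. \]
Hypothesis (i) says that $M \preceq \frac43 H$. We get $p^*H\cdot\gamma \leq \frac43\eta\, p^*H\cdot\gamma$, contradicting \eqref{eta}.
\end{proof}

Thus $Y$ is a divisor in $Z$. There is a unique prime divisor $\overline Y \subset \overline Z$ over it. The map $\overline Y \to Y$ is finite and birational, hence an isomorphism. By Theorem \ref{subadjunction}(c) we may assume that the coefficient $\beta$ of $\overline Y$ in $\Theta$ satisfies $0 \leq \beta < 1$.

\begin{claim}
\label{degreeone}
The map $q: \overline Z \to X'$ is birational. If $p(Z) = X$, then $p: \overline Z \to X$ is birational too.
\end{claim}

\begin{proof}
Let $\delta$ be the degree of the map in question, and let $G$ be $q^*H'$ or $p^*H$ accordingly. Then $G^n = \delta d$ and $G|_{\overline Y} \equiv N$. Choose $m$ such that $mH$ and $mH'$ are very ample. Let $\Sigma \subseteq \overline Z$ be the intersection of the pull-backs of $n-2$ general members of $|mH'|$ or $|mH|$, respectively. By Bertini's theorems, $\Sigma$ is an irreducible normal surface and $\Gamma = \Sigma \cap \overline Y$ is a smooth irreducible curve. Moreover $\Theta$ restricts to $\beta\Gamma+\Theta'$, where $\Theta'$ is effective and does not contain $\Gamma$.

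We use Mumford's intersection numbers on $\Sigma$ \cite{mum}. By \eqref{KZ} and adjunction,
\[ (K_\Sigma+\beta\Gamma+\Theta')\cdot\Gamma = \big(2\kappa+\eta L+(n-2)mN\big)\cdot\Gamma. \]
On the minimal resolution of $\Sigma$, the pull-back of $K_\Sigma+\Gamma$ exceeds the sum of the canonical divisor and the strict transform of $\Gamma$ by an effective exceptional divisor. Hence
\[ (K_\Sigma+\Gamma)\cdot\Gamma \geq \deg K_\Gamma = \big(\kappa+N+(n-2)mN\big)\cdot\Gamma. \]
We subtract, and use $\Theta'\cdot\Gamma \geq 0$ together with \eqref{kappa}, \eqref{LonY} and \eqref{eta}:
\[ (1-\beta)\Gamma^2 \geq (N-\kappa-\eta L)\cdot\Gamma > \big(1-\tfrac13-\tfrac16\big)N\cdot\Gamma = \tfrac12\, G\cdot\Gamma. \]
As $0 \leq \beta < 1$, it follows that $\Gamma^2 > \frac12 G\cdot\Gamma$.

Now $G\cdot\Gamma = m^{n-2}d$ and $(G|_\Sigma)^2 = m^{n-2}\delta d$. The Hodge index theorem gives
\[ \Gamma^2 \leq \frac{(G\cdot\Gamma)^2}{(G|_\Sigma)^2} = \frac{G\cdot\Gamma}{\delta}. \]
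Therefore $\delta < 2$.
\end{proof}

\begin{claim}
\label{dominant}
$p(Z) = X$.
\end{claim}

\begin{proof}
Suppose that $p(Z) = Y$ and take $\gamma = (q^*H')^{n-1}$. Since $q$ is birational,
\[ K_{\widetilde Z}\cdot\gamma = K_{X'}\cdot(H')^{n-1} = \kappa\cdot N^{n-2}. \]
The effective divisor $q^*Y$ on $\widetilde Z$ contains the strict transform of $\overline Y$, and $p^*K_Y$ and $q^*H'$ are nef. Hence
\[ p^*K_Y\cdot\gamma \geq K_Y\cdot N^{n-2} = \kappa\cdot N^{n-2}+d. \]
This contradicts \eqref{positive}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{anyvariety}]
By Claims \ref{degreeone} and \ref{dominant}, $Z$ is the graph of a birational map $\varphi: X \dashrightarrow X'$. Neither projection contracts $\overline Y$, so $\varphi$ is an isomorphism at the generic point of $Y$ and induces the identity there. Since $K_X$ and $K_{X'}$ are nef, $\varphi$ is an isomorphism in codimension one \cite[Cor.~3.54]{km}. It therefore induces an isomorphism of graded rings
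\[ \bigoplus_{m \geq 0} H^0(X',mY) \cong \bigoplus_{m \geq 0} H^0(X,mY). \]
As $Y$ is ample on both varieties, $\varphi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multiples}]
By \cite[Thm.~1]{ekl} we have $\eps(A;x) \geq 1/n$ at a very general point $x$. Since $K_X$ is nef, $\eps(Y;x) \geq m/n$, and Theorem \ref{anyvariety} applies.
\end{proof}

\section{Seshadri constants and fibrations}
\label{seshadri}

We now show that, in large degree, condition (ii) can fail only because of a fibration. The first step compares the orders of vanishing of a section at two points of a curve.

\begin{lemma}
\label{propagate}
Let $H$ be an ample line bundle on a smooth projective variety $F$, and let $b, \delta \geq 1$ be integers. Suppose that $T_F \otimes P$ is globally generated for some line bundle $P \preceq bH$. Let $\Gamma \subseteq F$ be an irreducible curve with $H\cdot\Gamma \leq \delta$. Then for all $x, x' \in \Gamma$, all $m \geq 1$ and every nonzero $\sigma \in H^0(F,mH)$,
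\[ \ord_x\sigma+m \leq (b\delta+1)(\ord_{x'}\sigma+m). \]
\end{lemma}

\begin{proof}
Let $u$ be the order of vanishing of $\sigma$, as a section on $F$, at a general point of $\Gamma$. Then $\sigma$ has order at least $u$ at every point of $\Gamma$. Its derivatives of order $u$ therefore define a nonzero section of the pull-back of $\Sym^u\Omega_F(mH)$ to the normalization of $\Gamma$. This section vanishes to order at least $\ord_x\sigma-u$ at a point over $x$. Contracting it with a suitable global section of $\Sym^u(T_F \otimes P)$, we get a nonzero section of the pull-back of $mH+uP$ with at least the same vanishing. Hence $\ord_x\sigma-u \leq (m+bu)\delta$. The lemma follows, since $u \leq \ord_{x'}\sigma$.
\end{proof}

\begin{prop}
\label{fibration}
Given integers $n \geq 2$ and $e \geq 1$, set
\[ b = (n+2)^4, \qquad \delta = \big(bn(e+1)\big)^n, \qquad d(n,e) = (b\delta+1)^{2^n n\delta}. \]
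Let $X$ be a smooth projective $n$-fold with $K_X$ nef, and let $H$ be an ample line bundle with $K_X \preceq 2H$. Suppose that $\eps(H;x) \leq e$ for all $x \in X$. Then either $H^n \leq d(n,e)$, or $X$ has a fibration of degree at most $d(n,e)$ with respect to $H$.
\end{prop}

\begin{proof}
We first show that $X$ is covered by curves of $H$-degree at most $\delta$. Such curves form finitely many families, so otherwise they all lie in a proper closed subset $B \subset X$. We use the following result \cite[Thm.~3.1]{ekl}: if $H^r\cdot V \geq (r\alpha)^r$ for all $1 \leq r \leq n$ and all $r$-dimensional subvarieties $V \not\subseteq B$, then $\eps(H;x) \geq \alpha$ at a very general point $x$. Taking $\alpha = e+1$, we find a subvariety $V \not\subseteq B$, of some dimension $r \geq 1$, with $H^r\cdot V < (n(e+1))^n$. By Lemma \ref{tangent} there is a very ample line bundle $A \preceq bH$. Cutting $V$ with $r-1$ general members of $|A|$ through a point of $V \setminus B$, we get a curve of degree at most $\delta$ that does not lie in $B$, a contradiction.

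So there is a proper family of connected $1$-cycles of degree at most $\delta$ covering $X$. Call two points equivalent if they are joined by a connected chain of members of this family. By Campana's theorem (\cite{ca1}, \cite[Thm.~IV.4.16]{ko}), there are a dense open subset $X^0 \subseteq X$ and a proper surjective morphism $X^0 \to T^0$ whose fibres are equivalence classes. Moreover two general points of a general fibre $F$ are joined by a chain of fewer than $2^n$ members. The family being proper, this holds for any two points of $F$. Thus any two points of $F$ are joined by a chain of at most $2^n\delta$ irreducible curves in $F$, each of degree at most $\delta$.

The fibre $F$ is smooth, irreducible and of positive dimension, and $K_F = K_X|_F$. By Lemma \ref{tangent} it satisfies the hypothesis of Lemma \ref{propagate}. Let $x \in F$ and let $\sigma \in H^0(F,mH|_F)$ be nonzero. Applying Lemma \ref{propagate} along a chain from $x$ to a point where $\sigma$ does not vanish, we get
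\[ \ord_x\sigma \leq \lambda m, \qquad \mbox{where } \lambda = (b\delta+1)^{2^n\delta}. \]
So $H^0(F,mH|_F)$ injects into the space of $\lambda m$-jets at $x$. Letting $m \to \infty$, we obtain
\[ H^{\dim F}\cdot F \leq \lambda^{\dim F} \leq d(n,e). \]
If $T^0$ is a point, then $F = X$ and the first alternative holds. Otherwise $X^0 \to T^0$ is the required fibration.
\end{proof}

\section{The main theorem and two examples}
\label{final}

With the notation of Proposition \ref{fibration}, set
\[ d_n = d\big(n,(n+3)^{11n}\big). \]
We prove Theorem \ref{main} in the following more general form.

\begin{thm}
\label{general}
Let $X$ be a smooth projective variety of dimension $n \geq 2$ with $K_X$ nef, and let $Y \subset X$ be a smooth ample divisor such that $Y-3K_X$ is nef and $Y^n > d_n$. If $X$ has no fibration of degree at most $d_n$, then the conclusion of Theorem \ref{anyvariety} holds.
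\end{thm}

\begin{proof}
By Proposition \ref{fibration} there is a point $x \in X$ with $\eps(Y;x) > (n+3)^{11n}$, so Theorem \ref{anyvariety} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{prime}]
Use the given isomorphism to identify $Y'$ with $Y$. By adjunction both normal bundles are numerically equivalent to $K_Y$, so Theorem \ref{general} gives Theorem \ref{main}.

If $X$ has Picard number one, then $Y$ is ample. Moreover $X$ has no fibration, since the closure of the preimage of a divisor of $T^0$ would be a nonzero effective divisor disjoint from a complete curve. Thus Theorem \ref{main} applies to $X$. Taking $X' = X$ and $Y' = Y$ gives the assertion on automorphisms.
\end{proof}

\begin{rem}
\label{ex:fibration}
Large degree alone is not enough in Theorem \ref{main}. Let $\zeta = e^{\pi i/4}$. The involutions $t \mapsto -t$ and $t \mapsto \zeta/t$ of $\PP^1$ act freely on the set $R$ of eighth roots of unity. Let $\phi_1, \phi_2: \PP^1 \to \PP^1$ be the quotient maps, and let $E_h \to \PP^1$ be the double cover branched at the four points of $\phi_h(R)$, for $h = 1,2$. These quadruples have cross-ratios $-1$ and $3-2\sqrt2$, so the elliptic curves $E_1$ and $E_2$ are not isomorphic.

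Take an elliptic curve $E$ isogenous to neither of them, and a map $\psi: E \to \PP^1$ of degree $m \geq 2$, unramified over $R$. The fibre product of $\phi_h$ and $E_h \to \PP^1$ is the double cover of $\PP^1$ branched at $R$, for both values of $h$. Its base change by $\psi$ is a smooth curve $Y$ that lies on both $E \times E_1$ and $E \times E_2$. On each of them $Y$ is the pull-back of the diagonal under a finite map to $\PP^1 \times \PP^1$, so it is ample with $Y^2 = 8m$. The two abelian surfaces are not isomorphic. Their projections to $E$ are fibrations of degree $2$.
\end{rem}

\begin{rem}
\label{ex:pencil}
The coefficient $3$ in hypothesis (i) of Theorem \ref{anyvariety} cannot be lowered to $1$. Let $Y \subset \PP^{n+1}$ be the base locus of a general pencil of hypersurfaces of degree $e \gg 0$, and let $X$ be a smooth member of the pencil. Then $K_X$ and $Y-K_X$ are ample, and $\eps(Y;x) \geq e$ at every point of $X$. Yet $Y$ lies with normal bundle $\O_Y(e)$ on all smooth members of the pencil, and these are not all isomorphic.
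\end{rem}

\end{document}
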